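\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\T}{\mathcal T}

\begin{document}
\title{Interpolation on Large Linear Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The ground field $k$ is algebraically closed and has characteristic zero.

By a \emph{linear system} on an irreducible variety $X$ of dimension $n\geq 2$ we mean any finite dimensional vector space $V$ of sections of a line bundle. It need not be complete, and $\dim V$ is its dimension as a vector space. The length of a finite subscheme $Z$ is written $|Z|$. The system $V$ has \emph{maximal rank at} $Z$ if the restriction $V\to H^0(\OO_Z)$ is injective or surjective. It \emph{separates $q$-jets} if the restriction to a general point of multiplicity $q+1$ is surjective.

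On a curve, the Wronskian shows that every linear system has maximal rank at every general union of multiple points. This fact underlies the theorem of Alexander and Hirschowitz on jets [3]. In higher dimension, the main results concern complete systems. The same authors settled double points in $\PP^n$ [2]. They also proved that $H^0(X,M\otimes L^d)$, with $L$ ample, has maximal rank at general points of multiplicity at most $m$ once $d$ exceeds a bound depending on $X,L,M$ and $m$ [4]. They remark there that one fixed finite scheme may be added, which allows certain subsystems of bounded codimension. For arbitrary systems, the case of double points amounts to the classification of defective varieties, which is known in low dimension (see [6]). The stationarity method of [1], [12], [5] is very general, but leaves undecided the range where the number of conditions is close to $\dim V$.

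We show that the one dimensional phenomenon persists in every dimension: a linear system has maximal rank merely because it is large.

\begin{thm}\label{main}
Let $c=2(10n^2)^n$. There is an integer $d_0(n,m)$, bounded by a polynomial in $m$ for fixed $n$, with the following property. If $d\geq d_0(n,m)$ and $V$ is any subspace of $H^0(\PP^n,\OO(d))$ with
\[ \dim V\geq c\,m\,d^{\,n-1}, \]
then $V$ has maximal rank at every general union of points of multiplicity at most $m$.
\end{thm}

Thus $V$ may be as special as one likes, and may occupy only a fraction of order $m/d$ of the complete system. For instance, $V$ may consist of the forms vanishing on an arbitrary base scheme, and the new points then impose the expected number of conditions. The bound has the optimal order in both $d$ and $m$. Indeed, the polynomials of degree at most $m-2$ in the last affine variable form a system of dimension about $(m-1)d^{n-1}/(n-1)!$, which already fails at one $m$-fold point.

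For double points we find the threshold up to an additive constant.

\begin{thm}\label{double}
Let $n\geq 3$, $d\geq1$ and $M=\binom{d+n-1}{n-1}$. There is a constant $C(n)$ such that every $V\subset H^0(\PP^n,\OO(d))$ with $\dim V\geq (1+\frac1n)M+C(n)$ has maximal rank at any number of general double points. This fails whenever $V$ contains all forms in $n$ of the $n+1$ variables and $\dim V\leq(1+\frac1n)M-n-1$.
\end{thm}

By Terracini's lemma, no projection of a Veronese variety to a space of that size is defective, whatever the centre.

The method applies to any variety and any finite schemes, and it identifies the obstruction.

\begin{defn}
A \emph{type} is a non-empty finite subscheme $\tau$ of $\A^n$ supported at the origin. A \emph{copy} of $\tau$ in $X$ is its image under an identification of the formal neighbourhood of the origin with that of a smooth point of $X$. For a linear system $W$, let $\rho_\tau(W)$ be the rank of the restriction of $W$ to a general copy of $\tau$. The \emph{threshold} of $V$ is
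\[ \theta_\tau(V)=\max\Big\{\frac{|\tau|\dim W}{\rho_\tau(W)}\ :\ 0\neq W\subset V,\ \rho_\tau(W)<|\tau|\Big\}, \]
or zero if there is no such $W$.
\end{defn}

The subsystems $W$ occurring here satisfy a linear differential equation of order less than $|\tau|$. Copies of a given type are parametrised by an irreducible variety. For a finite set $\T$ of types, we say that $V$ has \emph{maximal rank for} $\T$ if it has maximal rank at every general union of copies of types in $\T$, taken in arbitrary numbers.

\begin{thm}\label{crit}
For every finite set $\T$ of types there are constants $D$ and $C$, independent of $X$ and $V$, with the following property. If $V$ separates $D$-jets and
\[ \dim V\geq\theta_\tau(V)+C\quad\text{for all }\tau\in\T, \]
then $V$ has maximal rank for $\T$. Conversely, maximal rank for $\T$ implies $\dim V>\theta_\tau(V)-|\tau|$ for all $\tau\in\T$.
\end{thm}

Some hypothesis on jets is needed. The system of bidegree $(2,2r)$ on $\PP^1\times\PP^1$ fails at $2r+1$ double points, although its threshold is only half its dimension.

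The criterion makes the vanishing theorem of [4] uniform in the variety.

\begin{cor}\label{unif}
For every finite set $\T$ of types there is a constant $q_0$ with the following property. If $V$ is a linear system, $U$ is a linear system separating $q$-jets, and $\dim (U\cdot V)\leq (q/q_0)\dim V$, then $V$ has maximal rank for $\T$. In particular, for constants $C',d'$ depending only on $n$ and $\T$, the following systems have maximal rank for $\T$:
\begin{enumerate}
\item[(a)] every $V\subset H^0(X,\OO_X(d))$ with $\dim V\geq C'\delta\,d^{\,n-1}$, where $X$ is any projective variety of degree $\delta$ and $d\geq1$;
\item[(b)] $H^0(X,K_X+P+dH)$ for $d\geq d'$, where $X$ is any smooth projective variety, $H$ is very ample and $P$ is nef.
\end{enumerate}
\end{cor}

The proof does not use [2], [4] or the Horace method. Stationarity gives maximal rank whenever the length of the scheme differs from $\dim V$ by more than a constant. To close this gap we set aside a few components and let them collide, as in [11], [9], [10]. We arrange that the only moving part of their limit is a space of binary forms, and the Wronskian then finishes the argument. The next definition describes the components to be set aside; the name is borrowed from extremal combinatorics.

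\begin{defn}
A \emph{frame} consists of an integer $D\geq1$ and positive integer weights $w_1=w_2,w_3,\dots,w_n$ on $x_1,\dots,x_n$, such that the monomials of weight $Dw_1$ are exactly those of degree $D$ in $x_1,x_2$. Let $P'$ (resp.\ $P''$) be the span of the monomials of weight $<Dw_1$ (resp.\ $\leq Dw_1$). Let $Y'$ (resp.\ $Y''$) be the type defined by all the other monomials.

An \emph{absorber of width} $b\geq1$ for $\tau$ is a frame together with a disjoint union $T$ of copies of $\tau$ in $\A^n$, such that $P'\to\OO_T$ is injective, $P''\to\OO_T$ is surjective, and
\[ \dim P'+b\leq |T|\leq\dim P''-b. \]
\end{defn}

Note that $|Y'|=\dim P'$ and $|Y''|=\dim P''=\dim P'+D+1$. We use the semicontinuity of rank throughout, and we identify forms of degree $d$ on $\PP^n$ with polynomials of degree at most $d$ on $\A^n$.

\section{The proof}

Let $\T$ consist of $\kappa$ types, each of length at most $e$, and put
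\[ B=\kappa^2e^2. \]
The first proposition is a form, for several types at once, of the stationarity argument of {\AA}dlandsvik [1], Nenashev [12] and Blomenhofer and Casarotti [5].

\begin{prop}\label{stat}
Let $N=\dim V$ and suppose that $\theta_\tau(V)\leq N$ for all $\tau\in\T$. Let $Z$ be a general union of copies of types in $\T$. Then $V\to H^0(\OO_Z)$ is surjective if $|Z|\leq N-B$, and injective if $|Z|\geq N+B$.
\end{prop}

\begin{proof}
We may assume $N>0$. The hypothesis gives
\begin{equation}\label{ss}
\rho_\tau(W)\geq |\tau|\dim W/N\qquad\text{for all }W\subset V,\ \tau\in\T.
\end{equation}
We claim that from any general union one can delete at most $\kappa e$ copies of each type, so that $V$ has maximal rank at what remains. At most $B$ is lost in length, so the claim gives the injectivity. For the surjectivity, apply the claim after adding $\kappa e$ general copies of each type to $Z$.

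To prove the claim, first delete all copies of the types occurring at most $\kappa e$ times. We may assume that some type remains. For $0\leq j\leq\kappa e+1$, let $Z_j$ be obtained by deleting $j$ copies of each remaining type. For a copy $y$, let $U_y\subset V^*$ be the space of linear conditions imposed by $y$, and let $S(Z_j)$ be the sum of the $U_y$ for $y$ in $Z_j$.

Let $y$ be a further general copy of a remaining type $\tau$, and put
\[ a_\tau(j)=\dim\big(U_y\cap S(Z_j)\big). \]
These functions of $j$ are non-increasing, and their sum lies between $0$ and $\kappa e$. So there is a $j\leq\kappa e$ with $a_\tau(j)=a_\tau(j+1)$ for all remaining $\tau$. Then
\[ K_y:=U_y\cap S(Z_j)=U_y\cap S(Z_{j+1}). \]
As a rational function of $y$ and of the copies in $Z_j$, the space $K_y$ is independent of one copy of each type. It is also symmetric in the copies of each type. Hence it depends on $y$ alone.

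Let $K$ be the span of the $K_y$, for general $y$ of all remaining types. Finitely many of them span $K$, so $K\subset S(Z_j)$ for general $Z_j$. Therefore $U_y\cap K=K_y$ for general $y$. Putting $W=K^\perp\subset V$, we get $\rho_\tau(W)=\dim U_y/K_y$.

Now let $y$ be one of the copies in $Z_j$. Replace it by a new general copy of the same type to get $Z_j'$. The space $S(Z_j')$ contains $K$ and all the other $U_{y'}$, and it meets $U_y$ in $K_y$. So the spaces $U_y/K_y$, for $y$ in $Z_j$, are independent in $V^*/K$. By \eqref{ss},
\[ \dim S(Z_j)\ \geq\ N-\dim W+|Z_j|\frac{\dim W}{N}\ \geq\ \min(N,|Z_j|). \]
Thus $V$ has maximal rank at $Z_j$.
\end{proof}

The next statement is [7, Proposition 3.1], where it is attributed to Hirschowitz. It is the Wronskian argument of [3] in another form.

\begin{prop}\label{wr}
Let $F$ be the space of binary forms of degree $D$, and let $A,Q$ be subspaces of $F$. For general $g\in GL_2$, the map $A\to F/gQ$ has maximal rank.
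\end{prop}

\begin{proof}
At a general point of $\PP^1$, the orders of vanishing of an $a$-dimensional space of forms are $0,\dots,a-1$, since its Wronskian is non-zero. Choose coordinates so that the point $x_1=0$ has this property for $A$, and $x_2=0$ has it for $Q$. As $x_2$ is scaled to zero, $Q$ tends to the space $Q_0$ of forms divisible by $x_1^{D+1-\dim Q}$. The map $A\to F/Q_0$ has maximal rank.
\end{proof}

The following proposition is the main step.

\begin{prop}\label{abs}
Suppose that each $\tau\in\T$ has an absorber of width $b$, whose scheme $Y''$ has length at most $\lambda$. Let $s$ satisfy $sb\geq B+e$. Let $V$ be a linear system such that, for each $\tau\in\T$:
\begin{enumerate}
\item[(i)] $s$ general copies of the corresponding $Y''$ impose independent conditions on $V$;
\item[(ii)] $\dim V\geq\theta_\tau(V)+\kappa s\lambda+e$.
\end{enumerate}
Then $V$ has maximal rank for $\T$.
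\end{prop}

\begin{proof}
Put $N=\dim V$ and let $Z$ be a general union. By adding copies if $|Z|\leq N$, or removing copies if $|Z|\geq N$, we reduce to the case $N-e<|Z|<N+e$. Then $|Z|>\kappa s\lambda$, so the copies of some type $\tau$ have total length at least $s\lambda$. Let $T$ be the union in the absorber of $\tau$, and suppose that it has $t$ components. As $|T|\leq\lambda$, we can remove $st$ copies of $\tau$ from $Z$. Call the remainder $Z^0$.

\smallskip
\emph{The collision.} Apply $x_i\mapsto u^{w_i}x_i$ to $T$, and let $Y$ be the flat limit as $u\to0$. Its ideal is spanned by the forms of highest weight of the elements of $I_T$. None of these has weight $<Dw_1$, because $P'\to\OO_T$ is injective. Every monomial of weight $>Dw_1$ is one of them, because $P''\to\OO_T$ is surjective. Hence $Y'\subset Y\subset Y''$, and $Y$ corresponds to a subspace
\[ Q\subset F=I_{Y'}/I_{Y''}. \]
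Here $F$ is the space of forms of degree $D$ in $x_1,x_2$. The codimension of $Q$ is $\beta=|T|-|Y'|\geq b$, and its dimension is $|Y''|-|T|\geq b$.

The group $GL_2$, acting on $x_1,x_2$, preserves the weights and hence preserves $Y'$ and $Y''$. So for each $g\in GL_2$, the scheme corresponding to $gQ$ is also a limit of unions of $t$ copies of $\tau$.

Choose $s$ general points of $X$, with general identifications of their formal neighbourhoods with that of $0\in\A^n$. These give schemes $Y_i'\subset Y_i''$ and spaces $F_i\simeq F$. They also carry the above families, over $k[[u]]$, to $X$. Let $Y_i$ correspond to $g_iQ\subset F_i$. Then $Z^0\cup Y_1\cup\dots\cup Y_s$ is a specialisation of $Z$. It suffices to show that $V$ has maximal rank at this scheme for general $g_1,\dots,g_s$.

\smallskip
\emph{Reduction to binary forms.} Let $V'$ (resp.\ $V''$) be the subsystem of $V$ vanishing on all the $Y_i'$ (resp.\ $Y_i''$). By (i), their dimensions are $N-s|Y'|$ and $N-s|Y''|$. Thresholds do not increase on passing to a subsystem, so by (ii) Proposition \ref{stat} applies to $V'$ and $V''$. We have
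\begin{align*}
\dim V'-|Z^0|&=N-|Z|+s\beta\ \geq\ B,\\
|Z^0|-\dim V''&=|Z|-N+s\dim Q\ \geq\ B.
\end{align*}
So the restriction to $Z^0$ is surjective on $V'$ and injective on $V''$. Let $A\subset V'$ be its kernel. Then
\[ \dim A=N-|Z|+s\beta,\qquad A\hookrightarrow F_1\oplus\dots\oplus F_s. \]
It remains to show that the map
\[ \phi:A\longrightarrow\bigoplus_{i=1}^s F_i/g_iQ \]
has maximal rank. Its kernel will then have dimension $\max(0,N-|Z|)$, as required.

\smallskip
\emph{The rank of $\phi$.} For $J\subset\{1,\dots,s\}$, let $f(J)$ be the rank of $A\to\bigoplus_{i\in J}F_i$. This function is submodular, and by symmetry it depends only on $|J|$. It is therefore a concave function of $|J|$, so that $f(J)\geq |J|\dim A/s$.

Let $\psi$ be any linear map defined on $A$. Apply Proposition \ref{wr} to the image of $\ker\psi$ in $F_i$. For general $g_i$ we find
\[ \operatorname{rk}\big(\psi\oplus(A\to F_i/g_iQ)\big)
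=\min\Big\{\operatorname{rk}\big(\psi\oplus(A\to F_i)\big),\ \operatorname{rk}\psi+\beta\Big\}. \]
Using this for $i=1,\dots,s$ in turn, as in Rado's theorem [13], we get
\[ \operatorname{rk}\phi=\min_J\big\{f(J)+(s-|J|)\beta\big\}\geq\min(\dim A,\ s\beta).\qedhere \]
\end{proof}

Absorbers can themselves be produced by stationarity.

\begin{prop}\label{exist}
Let $b\geq|\tau|^2$. Suppose that a frame satisfies $D\geq 2b+|\tau|$ and $\theta_\tau(P'')\leq\dim P'$. Then it is the frame of an absorber of width $b$ for $\tau$.
\end{prop}

\begin{proof}
Let $T$ be a general union of copies of $\tau$ in $\A^n$ with
\[ \dim P'+b\leq|T|<\dim P'+b+|\tau|. \]
Then $|T|\leq\dim P''-b$. Apply Proposition \ref{stat}, with the single type $\tau$, to $P'$ and to $P''$.
\end{proof}

\subsection{Staircases}

We now need estimates for the subsystems which satisfy a differential equation. After shrinking $X$, we may suppose that a linear system $W$ consists of functions, and that $x_1,\dots,x_n$ are \'etale coordinates. Fix a monomial order on $\mathbb N^n$ refining the total degree. Let $\Sigma(W)$ be the set of $\alpha$ such that, on $W$, the operator $\partial^\alpha$ is not a $k(X)$-linear combination of the earlier $\partial^\gamma$.

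This is the set of least exponents of the Taylor expansions of the non-zero elements of $W$ at a general point. It has $\dim W$ elements. The rank of $W$ at a general $j$-fold point is the number of $\alpha\in\Sigma(W)$ with $|\alpha|<j$. Differentiating a relation gives
\begin{equation}\label{stair}
\alpha\notin\Sigma(W)\ \Longrightarrow\ (\alpha+\mathbb N^n)\cap\Sigma(W)=\emptyset.
\end{equation}

Suppose that $W$ does not separate $q$-jets. Then some $\alpha$ with $|\alpha|\leq q$ is missing from $\Sigma(W)$, and each $\gamma\in\Sigma(W)$ has $\gamma_i<\alpha_i$ for some $i$. If $W$ consists of polynomials of degree at most $d$, it follows that
\begin{equation}\label{slab}
\dim W\leq q\binom{d+n-1}{n-1}.
\end{equation}

For the $j$-fold point we write $\rho_j$ and $\theta_j$. Here there is a sharper estimate.

\begin{lem}\label{box}
Let $V$ consist of polynomials of degree at most $a_i$ in $x_i$, where all $a_i\geq m$. Then for $j\leq m$,
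\[ \theta_j(V)\leq(5n)^n\,m\,\frac{a_1\cdots a_n}{\min a_i}. \]
\end{lem}

\begin{proof}
Since $\theta_1=0$, we may take $j\geq2$. Let $W\subset V$ fail to separate $(j-1)$-jets, and put
\[ \nu_l=\Big\lceil \frac{2na_l}{j-1}\Big\rceil\leq \frac{5na_l}{j}. \]
For each $\gamma\in\Sigma(W)$, we can choose by \eqref{stair} an index $i$ with $\gamma_i<j-1$. Define $\gamma'$ by $\gamma_i'=\lfloor\gamma_i/2\rfloor$ and $\gamma_l'=\lfloor\gamma_l/\nu_l\rfloor$ for $l\neq i$.

As $\gamma_l\leq a_l$, we have $|\gamma'|\leq j-1$. Also $\gamma'\in\Sigma(W)$ by \eqref{stair}. So $\gamma'$ takes at most $\rho_j(W)$ values. Each value comes from at most $\sum_i2\prod_{l\neq i}\nu_l$ exponents $\gamma$. Hence
\[ \frac{\dim W}{\rho_j(W)}\leq 2n\Big(\frac{5n}{j}\Big)^{n-1}\frac{a_1\cdots a_n}{\min a_i}. \]
Multiply by the length of the $j$-fold point, which is at most $j^n$.
\end{proof}

Finally, let $W\subset H^0(\PP^n,\OO(d))$. Take general homogeneous coordinates and the lexicographic order with $x_0>\dots>x_n$. Let $\Gamma(W)$ be the set of initial monomials of $W$, dehomogenised by $x_0=1$. It has $\dim W$ elements. By Galligo's theorem [8, Theorems 15.20 and 15.23], it is stable under division by a variable, and under replacement of a factor $x_j$ by $x_i$ with $i<j$.

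Suppose that $\Gamma(W)$ contains all the monomials of $P''$. The elements of $W$ with these initial monomials restrict to a basis of $\OO_{Y''}$, since their matrix of coefficients is triangular. So a general copy of $Y''$ imposes independent conditions on $W$.

\subsection{Proof of theorem \ref{crit} and corollary \ref{unif}}

Put $b=B+e$ and $D=(n+5)B$, so that $D\geq 2b+e$ and $D\geq ne^2$. Take the frame with weights $(D,D,D+1,\dots,D+1)$. Then $P'$ consists of all polynomials of degree $<D$, and the elements of $P''$ have degree at most $D$.

Each $\tau\in\T$ is contained in the $e$-fold point. So a subsystem $W$ with $\rho_\tau(W)<|\tau|$ does not separate $e$-jets, and \eqref{slab} gives
\[ \theta_\tau(P'')\leq e^2\binom{D+n-1}{n-1}\leq\frac Dn\binom{D+n-1}{n-1}=\dim P'. \]
By Proposition \ref{exist}, each $\tau$ has an absorber of width $b$ with this frame. Apply Proposition \ref{abs} with $s=1$ and $\lambda=\binom{D+n}{n}$. Condition (i) holds because $V$ separates $D$-jets, and (ii) holds with $C=\kappa\lambda+e$.

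For the converse, put $N=\dim V$ and suppose that $\theta_\tau(V)\geq N+|\tau|$. Let $W$ attain the maximum defining $\theta_\tau(V)$, and put $r=\lceil N/|\tau|\rceil$. Then
\[ r|\tau|<N+|\tau|\leq|\tau|\dim W/\rho_\tau(W), \]
so $r\rho_\tau(W)<\dim W$. A non-zero element of $W$ therefore vanishes on $r$ general copies of $\tau$, although $r|\tau|\geq N$. This proves Theorem \ref{crit}.

\medskip
For the corollary, assume $N>0$ and take $q_0>\max(D,2e^2,2C)$. Suppose that a non-zero $W\subset V$ does not separate $j$-jets, and choose $\alpha\notin\Sigma(W)$ with $0<|\alpha|\leq j$. By \eqref{stair}, the sets $\Sigma(W)+i\alpha$, for integers $0\leq i\leq q/j$, are pairwise disjoint. They consist of least exponents of elements of $U\cdot V$, because $U$ separates $q$-jets. Hence $(q/j)\dim W\leq\dim(U\cdot V)$, and so
\[ \dim W\leq jN/q_0. \]
With $j=D$, this shows that $V$ separates $D$-jets. With $j=e$, it gives $\theta_\tau(V)\leq N/2$. With $j=1$ and $\dim W=1$, it gives $N\geq 2C$. So Theorem \ref{crit} applies.

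For (a), take $U=H^0(X,\OO_X(d))$ and $q=d$. The complete system $|\OO_X(2d)|$ embeds $X$ as a non-degenerate variety of degree $(2d)^n\delta$. This degree exceeds the codimension, so
\[ \dim(U\cdot V)\leq h^0(\OO_X(2d))\leq (2d)^n\delta+n. \]
Thus $C'=(2^n+n)q_0$ suffices.

For (b), take $U=H^0(X,dH)$ and $q=d$. For $j\geq1$, the function $p(j)=h^0(K_X+P+jH)$ is non-decreasing, and by Kodaira vanishing it is a polynomial of degree $n$. Let $d\geq n+1$ and $a=\lfloor d/(n+1)\rfloor$. Lagrange interpolation at $a,2a,\dots,(n+1)a$ gives $p(2d)\leq c_n\,p(d)$, with $c_n$ depending only on $n$. As $\dim(U\cdot V)\leq p(2d)$, we may take $d'=\max(n+1,c_nq_0)$.\hfill$\Box$

\subsection{Proof of theorem \ref{main} for $\PP^2$}

Here and in the next subsection, $\T$ consists of the points of multiplicity $1,\dots,m$. So $\kappa=m$ and $e=\binom{m+n-1}{n}$.

For the $j$-fold point, take the frame with weights $(1,1)$ and $D=2j$. Let $T$ consist of four general $j$-fold points; this collision is the one used in [9]. We have
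\[ \dim P'=2j^2+j,\qquad|T|=2j^2+2j,\qquad\dim P''=2j^2+3j+1. \]

By B\'ezout's theorem, a form of degree $2j-1$ vanishing on $T$ vanishes on every smooth conic through the four points, and so is zero. A form of degree $2j$ vanishing on $T$ and at one further point of such a conic is divisible by that conic. By induction on $j$, the kernel of $P''\to\OO_T$ has dimension at most $j+1$, so this map is surjective. We thus have an absorber of width $1$.

Put $s=B+e$, $\lambda=(2m+1)(m+1)$ and $d_0=ms\lambda+e$. Let $d\geq d_0$ and $\dim V\geq200md$. By \eqref{slab}, every subsystem of dimension greater than $2m(d+1)$ separates $2m$-jets. Since $\dim V>2m(d+1)+s\lambda$, we can impose $s$ general copies of $Y''$ one after another, and each gives independent conditions. This is condition (i) of Proposition \ref{abs}. Lemma \ref{box} gives $\theta_j(V)\leq100md$, so (ii) holds as well.\hfill$\Box$

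\subsection{Proof of theorem \ref{main} for $\PP^n$, $n\geq3$}

We use a frame which is long in the directions $x_1,x_2$ and has thickness $O(m)$ in the others. Put
\[ h=(5n^2)^nm,\qquad b=B+e,\qquad L=2b+e,\qquad D=hL, \]
and take the weights $(h,h,D+1,\dots,D+1)$. Writing $\bar\alpha=\alpha_3+\dots+\alpha_n$, the weight of $x^\alpha$ is
\[ h(\alpha_1+\alpha_2+L\bar\alpha)+\bar\alpha. \]
It follows that this is a frame, and that $P'$ is spanned by the $x^\alpha$ with $\alpha_1+\alpha_2+L\bar\alpha<D$. All monomials of $P''$ have $\alpha_1+\alpha_2\leq D$ and $\bar\alpha<h$.

The space $P'$ contains every $x^\alpha$ with $\alpha_1,\alpha_2<D/n$ and $\alpha_l<h/n$ for $l\geq3$. Together with Lemma \ref{box}, this gives, for $j\leq m$,
\[ \theta_j(P'')\leq(5n)^n\,m\,\frac{D^2h^{n-2}}{h}=\frac{D^2h^{n-2}}{n^n}\leq\dim P'. \]
By Proposition \ref{exist}, every type in $\T$ has an absorber of width $b$ with this frame. We apply Proposition \ref{abs} with $s=1$ and $\lambda=\dim P''$. Set
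\[ d_0=\max\big\{(D+h)^{n-1},\ m\lambda+e\big\}, \]
which is bounded by a polynomial in $m$. The hypothesis of the theorem reads $\dim V\geq2^{n+1}h\,d^{n-1}$.

Lemma \ref{box} gives $\theta_j(V)\leq hd^{n-1}$, so (ii) holds. For (i) it suffices that $x_2^Dx_n^h\in\Gamma(V)$, since then every monomial of $P''$ lies in $\Gamma(V)$. If this fails, the stability of $\Gamma(V)$ shows that each $x^\gamma\in\Gamma(V)$ has
\[ \gamma_n<h\qquad\text{or}\qquad\gamma_2+\dots+\gamma_n<D+h. \]
Since $n\geq3$ and $d\geq d_0$, we then obtain
\begin{align*}
\dim V&\leq h(d+1)^{n-1}+(d+1)(D+h)^{n-1}\\
&\leq(h+1)(d+1)^{n-1}\ \leq\ 2^nh\,d^{n-1},
\end{align*}
contrary to the hypothesis.\hfill$\Box$

\subsection{Proof of theorem \ref{double}}

Now $\T$ consists of the double point, $e=n+1$ and $B=e^2$. Take the frame with weights $(5,5,8,\dots,8)$ and $D=3$. The elements of $P''$ are the polynomials
\[ f_0+x_3f_3+\dots+x_nf_n,\qquad f_i\in k[x_1,x_2], \]
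with $\deg f_0\leq3$ and $\deg f_l\leq1$ for $l\geq3$. Those of $P'$ have $\deg f_0\leq2$.

Let $T$ consist of three double points, supported at non-collinear points of the plane $x_3=\dots=x_n=0$. Such a polynomial vanishes on $T$ exactly when all $f_l$ with $l\geq3$ are zero and $f_0$ is a multiple of the equation of the triangle. Since $\dim P'=3n$, $|T|=3n+3$ and $\dim P''=3n+4$, this is an absorber of width $1$. Take $s=e^2+e$ and $\lambda=3n+4$.

Let $W\subset V$ have $\rho_2(W)=a$ with $1\leq a\leq n$. Then $\Gamma(W)$ has exactly $a$ elements of degree at most one, so it involves only $x_1,\dots,x_{a-1}$. Hence
\[ \frac{\dim W}{a}\leq\frac1a\binom{d+a-1}{a-1}\leq\frac Mn, \]
the middle term being non-decreasing in $a$. So $\theta_2(V)\leq(1+\frac1n)M$, and condition (ii) of Proposition \ref{abs} holds if $C(n)$ is large.

Next, let $W\subset V$ be a subsystem on which a general copy of $Y''$ imposes dependent conditions. Then $x_2^3$ or $x_2x_n$ is missing from $\Gamma(W)$. In the first case, every element of $\Gamma(W)$ has degree at most two in $x_2,\dots,x_n$, so
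\[ \dim W\leq\binom{n+1}{2}(d+1). \]
In the second case, the only possible multiples of $x_n$ in $\Gamma(W)$ are the $x_1^ix_n$, so
\[ \dim W\leq M+d. \]
As $n\geq3$, we have $M\geq\binom{d+2}{2}$. Both bounds are therefore at most $(1+\frac1n)M$ plus a constant depending only on $n$. For $C(n)$ large, $s$ general copies of $Y''$ thus impose independent conditions one after another. This is (i), and the first assertion follows.

If $V$ contains the space $W$ of all forms in $n$ of the variables, then $\dim W=M$ and $\rho_2(W)=n$. So $\theta_2(V)\geq(1+\frac1n)M$, and the second assertion follows from the converse in Theorem \ref{crit}.\hfill$\Box$

\medskip
Note: taking $U=H^0(X,L^d)$ and $V=H^0(X,M\otimes L^d)$ in Corollary \ref{unif} recovers the theorem of [4] in characteristic zero, with arbitrary types in place of multiple points. On the other hand, our argument needs the number of points to be large compared with their multiplicities. It does not reach the Segre--Harbourne--Gimigliano--Hirschowitz conjecture for a few points of very high multiplicity.

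\bigskip
\noindent{\Large\bf Bibliography.}
\begin{enumerate}
\item {\AA}dlandsvik B.: \emph{Varieties with an extremal number of degenerate higher secant varieties}, J. Reine Angew. Math. 392 (1988), 16--26.
\item Alexander J., Hirschowitz A.: \emph{Polynomial interpolation in several variables}, J. Algebraic Geom. 4 (1995), 201--222.
\item Alexander J., Hirschowitz A.: \emph{Interpolation on jets}, arXiv:alg-geom/9703028.
\item Alexander J., Hirschowitz A.: \emph{An asymptotic vanishing theorem for generic unions of multiple points}, Invent. Math. 140 (2000), 303--325.
\item Blomenhofer A. T., Casarotti A.: \emph{Nondefectivity of invariant secant varieties}, arXiv:2312.12335.
\item Chiantini L., Ciliberto C., Russo F.: \emph{On secant defective varieties, in particular of dimension 4}, arXiv:2011.01105.
\item Ciliberto C., Miranda R.: \emph{Degenerations of planar linear systems}, J. Reine Angew. Math. 501 (1998), 191--220.
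\item Eisenbud D.: \emph{Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Math. 150, Springer, 1995.
\item \'Evain L.: \emph{La fonction de Hilbert de la r\'eunion de $4^h$ gros points g\'en\'eriques de $\PP^2$ de m\^eme multiplicit\'e}, J. Algebraic Geom. 8 (1999), 787--796.
\item Galuppi F., Oneto A.: \emph{Secant non-defectivity via collisions of fat points}, arXiv:2104.02522.
\item Hirschowitz A.: \emph{La m\'ethode d'Horace pour l'interpolation \`a plusieurs variables}, Manuscripta Math. 50 (1985), 337--388.
\item Nenashev G.: \emph{A note on Fr\"oberg's conjecture for forms of equal degrees}, C. R. Math. Acad. Sci. Paris 355 (2017), 272--276.
\item Rado R.: \emph{A theorem on independence relations}, Quart. J. Math. 13 (1942), 83--89.
\end{enumerate}

\end{document}
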